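\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}

\title{Stochastic flows for doubly nonlinear SPDEs\\ with degenerate drift in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
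\maketitle

\begin{abstract}
We prove path-by-path well-posedness for SPDEs with drift $-\div\gamma(\nabla\cdot)+\beta(\cdot)$ and nonlinear multiplicative noise, which may be arbitrarily rough in time. The class of operators contains the $p$-Laplacian for $p\geq2$, and $\beta$ is any everywhere-defined maximal monotone graph. For infinite-dimensional Wiener noise it follows that the strong solutions form a continuous random dynamical system, with a random attractor if $p>2$. For $p<2$ uniqueness persists if the noise does not depend on space. Otherwise it can fail for almost every fractional Brownian path with Hurst index below $1/2$.
\end{abstract}

\section{Introduction}
Let $D\subset\R^d$ be a smooth bounded domain. This paper deals with the equation
\begin{equation}\label{eq:0}
du-\div\gamma(\nabla u)\,dt+\beta(u)\,dt\ni\sum_{k\geq1}\sigma_k(x,u)\,dW_k,
\qquad u(0)=u_0,
\end{equation}
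with homogeneous Dirichlet or Neumann conditions. Here $\gamma$ and $\beta$ are maximal monotone graphs on $\R^d$ and $\R$, the $\sigma_k$ are nonlinear functions, and the $W_k$ are independent Brownian motions or more general rough signals. The model case is $\gamma(y)=|y|^{p-2}y$. We shall solve \eqref{eq:0} for one realization of the noise at a time, and for all bounded initial data at once. The hypotheses are listed in \S\ref{sec:main}.

As an It\^o equation, \eqref{eq:0} is well understood. The variational theory of Pardoux \cite{Par} and Krylov and Rozovskii \cite{KR} covers drifts of Leray--Lions type, and Marinelli and Scarpa \cite{MS} removed the growth and continuity conditions on $\gamma$ and $\beta$. Their construction is pathwise as long as the noise is additive, while multiplicative noise is reached by a fixed point argument in mean square. The solution is thus defined only outside a null set that depends on the initial datum and on the initial time. In finite dimensions Kolmogorov's continuity theorem removes this dependence. In infinite dimensions it does not, and the existence of a stochastic flow for SPDEs with nonlinear multiplicative noise is a long-standing question (see \cite{Fla} and the introductions of \cite{FG,HN}). A flow is the starting point for the theory of random dynamical systems \cite{Arn}, and of random attractors in particular \cite{CF}.

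For degenerate drifts, pathwise theories have been developed when the noise is additive or linear in $u$; see \cite{BR,Gess} and, for porous media and fast diffusion equations, \cite{FG}. For nonlinear noise, rough path methods apply to semilinear equations \cite{HN,NS} and, locally in time, to nondegenerate quasilinear ones \cite{HoN}, by means of the smoothing properties of a linear operator. Viscosity methods \cite{LS,DF} require structure conditions that the $p$-Laplacian with $p\neq2$ does not satisfy. For general monotone drifts, Bechtold and Wichmann \cite{BW} obtain existence for signals more regular than Brownian motion, and uniqueness in special cases. To our knowledge, no uniqueness theorem for individual noise paths and no stochastic flow has been available for the $p$-Laplace equation, $p\neq2$, with noise nonlinear in $u$.

Our goal is to provide both. We show that $u$ is a continuous function of the initial datum and of the flow $\phi$ generated by the noise alone, of which only continuity in time is required (Theorem~\ref{thm:path}). For Wiener noise the strong solutions of \cite{MS} therefore form a random dynamical system, which has a random attractor if $p>2$ (Theorem~\ref{thm:flow}). For space-dependent noise the threshold $p=2$ in Theorem~\ref{thm:path} is sharp (Theorem~\ref{thm:non}).

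The noise is removed, as usual, by setting $v=\phi_t^{-1}(u)$. This destroys monotonicity, and it creates a term of the size of the energy density $\gamma(\nabla u)\cdot\nabla u$ which has no sign. We compare two solutions by means of
\[
\int_D\bigl(G(u_1)-G(u_2)\bigr)^2,\qquad G(r)=r+\kappa r^3/3.
\]
For small $\kappa$ the drift dissipates this quantity \emph{strictly}: one gains $\kappa(u_1-u_2)^2$ times the energy density. The gain survives $C^3$-small perturbations of $G$, and composition with the flow over a short time is such a perturbation. Auxiliary changes of unknown are a classical route to uniqueness for equations with quadratic gradient terms \cite{BM,Kob}, and they were combined with the flow transformation in \cite{LS,DF}. The new point is the two-point inequality of \S\ref{ssec:uniq}, which needs neither ellipticity nor regularity of solutions.

Section~\ref{sec:main} contains the statements, and the three theorems are proved in Sections~\ref{sec:path}--\ref{sec:non}.

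\section{Main results}\label{sec:main}
We begin with notation and hypotheses. Let $1<p<\infty$ and $H:=L^2(D)$, with norm $\norm{\cdot}$. We set $V:=W^{1,p}_0(D)$ in the Dirichlet case and $V:=W^{1,p}(D)$ in the Neumann case. The space of continuous functions on $\bar D$ that vanish on $\partial D$ is denoted by $C_0(D)$. For a function $h$ of $(x,r)\in\bar D\times\R$, primes denote derivatives in $r$, and $\nabla_xh$ is the partial gradient in $x$. We write $h(u)$ for $x\mapsto h(x,u(x))$, and $\nabla[h(u)]$ for its full gradient. The positive constants $c$ and $C$ may change from line to line.

\smallskip
The graph $\beta$ is maximal monotone and everywhere defined, hence bounded on bounded sets, and $0\in\beta(0)$. The graph $\gamma$ is maximal monotone, with $0\in\gamma(0)$. Given $(y_i,\eta_i)\in\gamma$, $i=1,2$, put
\[
E_i:=\eta_i\cdot y_i,\qquad \cE:=1+E_1+E_2,\qquad \cM:=(\eta_1-\eta_2)\cdot(y_1-y_2).
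\]
These quantities are nonnegative. We consider the following conditions, with a constant $K\geq1$:
\begin{gather}
|y_1|^p\leq K(1+E_1),\qquad |\eta_1|\leq K(1+|y_1|^{p-1}),\tag{A1}\\
|E_1-E_2|\leq K\sqrt{\cM\cE},\tag{A2}\\
|\eta_1-\eta_2|\leq K\sqrt{\cM\cE}.\tag{A3}
\end{gather}
The Leray--Lions condition (A1) is assumed throughout. It implies $|\eta_1|\leq\eps E_1+C_\eps$ for every $\eps>0$.

For $\gamma(y)=|y|^{p-2}y$ one has, with $Y:=|y_1|+|y_2|$,
\[
\cM\geq cY^{p-2}|y_1-y_2|^2,\quad |E_1-E_2|\leq CY^{p-1}|y_1-y_2|,\quad |\eta_1-\eta_2|\leq CY^{p-2}|y_1-y_2|.
\]
Hence (A2) holds for all $p>1$, and (A3) holds for $p\geq2$. In the same way, both hold for $(1+|y|^2)^{(p-2)/2}y$ with any $p>1$, and for every Lipschitz strongly monotone field vanishing at zero. They are stable under sums, so they also hold for the orthotropic $p$-Laplacian with $p\geq2$. The multivalued graph $\partial(|y|+|y|^2/2)$ satisfies (A1) and (A2).

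\smallskip
The noise is described by its flow. Let $\cG$ be the set of $\phi\in C^3(\bar D\times\R)$ such that $\phi'>0$ and each $\phi(x,\cdot)$ is onto $\R$. In the Dirichlet case we also require $\phi(x,0)=0$ for $x\in\partial D$. With composition in $r$, and $C^3$ convergence on compact sets, $\cG$ is a separable metrizable topological group. A \emph{driver} is a map $[0,T]\ni t\mapsto\phi_t\in\cG$ that is either continuous or a right-continuous step function. We always write $\psi_t:=\phi_t^{-1}$, and for $R\leq\infty$ we set
\[
N(\phi,R):=\sup_{t,\,x,\,|r|\leq R}\bigl(\psi_t'+1/\psi_t'+|\psi_t''|+|\nabla_x\psi_t|+|\nabla_x\psi_t'|\bigr).
\]
The driver associated with \eqref{eq:0} is the flow of $d\phi=\sum_k\sigma_k(x,\phi)\,dW_k$, in which $x$ is a parameter.

\begin{defi}
A pathwise solution on $[s,T]$ with driver $\phi$ is a bounded measurable function $u$ such that $v(t):=\psi_t(u(t))$ belongs to $C([s,T];H)\cap L^p(s,T;V)$ and, for some measurable $\eta$, $\xi$ with $\eta\in\gamma(\nabla u)$ and $\xi\in\beta(u)$ a.e.,
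\begin{equation}\label{eq:def}
\int_Dv(t)\zeta+\int_s^t\!\!\int_D\bigl(\eta\cdot\nabla[\psi'(u)\zeta]+\xi\psi'(u)\zeta\bigr)=\int_Dv(s)\zeta
\end{equation}
for all $t\in[s,T]$ and all $\zeta\in V\cap L^\infty(D)$.
\end{defi}
\noindent Then $u\in L^p(s,T;V)$, $\eta\in L^{p'}$, and $\xi$ is bounded. By density it is enough to take $\zeta\in C_c^\infty(D)$ in the Dirichlet case and $\zeta\in C^\infty(\bar D)$ in the Neumann case. We shall see in \S\ref{ssec:chain} that \eqref{eq:def} is the usual weak formulation when the driver is smooth in time.

\begin{thm}\label{thm:path}
Assume \emph{(A1)} and \emph{(A2)}. Assume also that either \emph{(A3)} holds or the drivers below do not depend on $x$. Let $\phi$ be a continuous driver on $[0,T]$.
\begin{itemize}
\item[\emph{(a)}] For every $R$ there is a constant $L$ such that any two pathwise solutions on an interval $[s,t]\subset[0,T]$ that are bounded by $R$ satisfy
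\[
\norm{u_1(t)-u_2(t)}\leq L\norm{u_1(s)-u_2(s)}.
\]
\item[\emph{(b)}] For every $u_0\in L^\infty(D)$ there is a unique maximal pathwise solution with $u(0)=u_0$. It is defined on $[0,T]$ unless $\norm{u(t)}_\infty$ blows up, which cannot happen if $\phi$ is independent of $x$ or if $N(\phi,\infty)<\infty$. Ordered data give ordered solutions.
\item[\emph{(c)}] Suppose that $u$ is defined on $[0,T]$. Let $\phi^n$ be continuous drivers converging to $\phi$ uniformly in time, and let $u_0^n\to u_0$ in $H$, with $(u_0^n)$ bounded in $L^\infty(D)$. Then, for large $n$, the corresponding solutions are defined on $[0,T]$ and uniformly bounded, and they converge to $u$ in $C([0,T];H)$.
\end{itemize}
\end{thm}

Let $\sigma_1,\dots,\sigma_m$ be smooth and bounded together with all their derivatives, and let them vanish on $\partial D\times\{0\}$ in the Dirichlet case. A geometric rough path then generates a flow of smooth diffeomorphisms that depends continuously on the path, and the derivatives of this flow and of its inverse are bounded \cite[Chapter~11]{FV}. Hence $N(\phi,\infty)<\infty$, and we obtain the following.

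\begin{coroll}
Let $\sigma$ be as above, $\alpha\in(0,1)$ and $u_0\in L^\infty(D)$. Assume \emph{(A1)}, \emph{(A2)}, and either \emph{(A3)} or that $\sigma$ is independent of $x$. The map that sends a smooth path $z$ to the bounded weak solution of
\[
\partial_tu-\div\gamma(\nabla u)+\beta(u)\ni\textstyle\sum_k\sigma_k(u)\dot z_k,\qquad u(0)=u_0,
\]
extends to a continuous map from geometric $\alpha$-H\"older rough paths to $C([0,T];H)$.
\end{coroll}

We now turn to It\^o noise, with Dirichlet conditions. Let $W=(W_k)$ be a two-sided cylindrical Wiener process on its canonical space $(\Omega,\mathscr F,\P)$, with shifts $\theta_h$ and augmented filtration $(\mathscr F_t)$. Write $|\cdot|$ also for the norm of $\ell^2$. We assume that $\sigma=(\sigma_k)$ vanishes on $\partial D\times\{0\}$ and that
\begin{equation}\tag{B}
\sum_k\norm{\sigma_k}^2_{C^m(\bar D\times[-m,m])}<\infty\quad\forall m,\qquad
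|\sigma'|\leq C,\qquad |\nabla_x\sigma|\leq C(1+|r|).
\end{equation}
The diffusion coefficient is then Lipschitz from $H$ to the Hilbert--Schmidt operators. We also assume that $\gamma$ is the subdifferential of a convex function and that $\beta=\partial j$, with $j(0)=0$ and $j(-r)\leq C(1+j(r))$. By the main theorem of \cite{MS}, for every $u_0\in L^2(\Omega,\mathscr F_0;H)$ there is then a predictable triplet $(u,\eta,\xi)$ that satisfies \eqref{eq:0} in the sense of distributions, with $\eta\in\gamma(\nabla u)$, $\xi\in\beta(u)$,
\[
u\in L^2(\Omega;C([0,T];H))\cap L^1(\Omega\times(0,T);W^{1,1}_0(D)),
\]
and $\eta$, $\xi$, $\eta\cdot\nabla u$, $\xi u$ integrable on $\Omega\times(0,T)\times D$. The process $u$ is unique, and we call it the \emph{strong solution}.

\begin{thm}\label{thm:flow}
In this setting assume \emph{(A1)} with $p>2d/(d+2)$, \emph{(A2)}, and either \emph{(A3)} or that $\sigma$ is independent of $x$. There are a shift-invariant set $\Omega'$ of full measure and maps $\Phi_{s,t}(\omega):L^\infty(D)\to L^\infty(D)$, for $s\leq t$ and $\omega\in\Omega'$, with the following properties.
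\begin{itemize}
\item[\emph{(a)}] $\Phi_{s,s}$ is the identity, $\Phi_{t,t'}\Phi_{s,t}=\Phi_{s,t'}$, and $\Phi_{s+h,t+h}(\omega)=\Phi_{s,t}(\theta_h\omega)$. The maps preserve order. They are Lipschitz for the norm of $H$ on bounded subsets of $L^\infty(D)$, locally uniformly in $s$ and $t$.
\item[\emph{(b)}] Every strong solution satisfies, almost surely, $u(s)\in L^\infty(D)$ and $u(t)=\Phi_{s,t}u(s)$ for all $0<s\leq t$. If $u_0\in L^\infty(\Omega\times D)$, this holds for $s=0$ as well.
\item[\emph{(c)}] $\Phi_{s,t}$ takes values in $C_0(D)$ for $s<t$. The map $(t,\omega,u_0)\mapsto\Phi_{0,t}(\omega)u_0$ is a random dynamical system on $C_0(D)$, jointly continuous in $(t,u_0)$.
\item[\emph{(d)}] If $p>2$, there is a random compact set $\mathscr A\subset C_0(D)$ such that, for $\omega\in\Omega'$ and $t\geq0$, $\Phi_{0,t}(\omega)\mathscr A(\omega)=\mathscr A(\theta_t\omega)$, and
\[
\lim_{t\to\infty}\ \sup_{u_0\in L^\infty(D)}\dist_{C_0(D)}\bigl(\Phi_{-t,0}(\omega)u_0,\mathscr A(\omega)\bigr)=0.
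\]
\end{itemize}
\end{thm}

The last result shows that (A3) cannot be dropped from Theorem~\ref{thm:path}, even for linear noise.

\begin{thm}\label{thm:non}
Let $1<p<2$, $D=(0,1)$ with Neumann conditions, $\gamma(y)=|y|^{p-2}y$ and $\beta=0$. Let $\mu\in C^\infty(\bar D)$ satisfy $\int_D\mu=0$ and $\int_D\mu^2=1$, and let $z$ be a fractional Brownian motion with Hurst index $\mathsf H<1/2$. Almost surely, the equation
\[
du-\partial_x\gamma(\partial_xu)\,dt=\mu u\,dz,\qquad u(0)=0,
\]
whose driver is $\phi_t(x,r)=e^{\mu(x)z(t)}r$, has a nonzero pathwise solution on some interval $[0,T]$.
\end{thm}

\begin{rmk}
We do not obtain a flow on all of $H$, because the constant in Theorem~\ref{thm:path}(a) depends on $R$. Unlike \cite{MS}, we need $\gamma$ to have polynomial growth. We also leave open whether the singular $p$-Laplace equation with space-dependent Brownian noise generates a flow.
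\end{rmk}

\section{Proof of Theorem~\ref{thm:path}}\label{sec:path}

\subsection{A chain rule}\label{ssec:chain}
Identity \eqref{eq:def} says that $\partial_tv=\div F+f$, tested against $V\cap L^\infty(D)$, where
\begin{equation}\label{eq:Ff}
F=\psi'(u)\eta\in L^{p'},\qquad
f=-\psi''(u)\,\eta\cdot\nabla u-\eta\cdot\nabla_x\psi'(u)-\psi'(u)\xi\in L^1.
\end{equation}

\begin{lemma}\label{lm:chain}
Let $v_1,\dots,v_m\in C([s,T];H)\cap L^p(s,T;V)$ be bounded functions such that $\partial_tv_i=\div F_i+f_i$ in this sense, with $F_i\in L^{p'}$ and $f_i\in L^1$. Let $S\in C^2(\bar D\times\R^m)$. In the Dirichlet case assume that its derivatives $\partial_iS$ in the last $m$ variables vanish on $\partial D\times\{0\}$. Then, with $v=(v_1,\dots,v_m)$,
\[
\int_DS(v(t))-\int_DS(v(s))=\sum_i\int_s^t\!\!\int_D\bigl(f_i\,\partial_iS(v)-F_i\cdot\nabla[\partial_iS(v)]\bigr).
\]
\end{lemma}
\begin{proof}
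By continuity we may assume $t<T$. Let $w^h(\tau):=h^{-1}\int_\tau^{\tau+h}w$ denote the Steklov average. For every $\tau\leq t$ we have $\partial_\tau v_i^h=\div F_i^h+f_i^h$, and $\partial_iS(v^h(\tau))\in V\cap L^\infty(D)$ is an admissible test function. This gives the identity for $v^h$, $F^h$, $f^h$. As $h\to0$, we have $v^h\to v$ in $C([s,t];H)\cap L^p(s,t;V)$ with a uniform bound, $F^h\to F$ in $L^{p'}$, and $f^h\to f$ in $L^1$. Hence every term converges.
\end{proof}

Let $u_1,\dots,u_m$ be pathwise solutions with the same driver, and set
\[
\Sigma_t(x,r_1,\dots,r_m):=S\bigl(x,\psi_t(x,r_1),\dots,\psi_t(x,r_m)\bigr).
\]
With $u=(u_1,\dots,u_m)$, the lemma and \eqref{eq:Ff} give
\begin{equation}\label{eq:chain}
\int_D\Sigma_t(u(t))+\sum_i\int_s^t\!\!\int_D\bigl(\eta_i\cdot\nabla[\partial_i\Sigma(u)]+\xi_i\,\partial_i\Sigma(u)\bigr)=\int_D\Sigma_s(u(s)).
\end{equation}
Take $m=1$ and $S=\zeta\phi_*^{-1}$, with $\phi_*\in\cG$ and $\zeta$ a smooth test function. We find that \emph{the drivers $(\phi_t)$ and $(\phi_t\circ\phi_*)$ have the same pathwise solutions}.

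The proof of the lemma also allows $S$ to depend smoothly on time, with the additional term $\iint\partial_tS$. If $\partial_t\phi=b(t,x,\phi)$, the choices $S=\zeta\phi_t$ and $S=\zeta\psi_t$ show that pathwise solutions are precisely the bounded weak solutions of $\partial_tu-\div\eta+\xi=b(u)$.

\subsection{Uniqueness and Lipschitz dependence}\label{ssec:uniq}
We prove part (a). Let $R\geq1$, and set
\[
\kappa:=(64KR)^{-2},\qquad G_0(r):=r+\kappa r^3/3,\qquad G:=G_0\circ\phi_s\circ\psi_t.
\]
By continuity of the driver there is $h>0$ such that, whenever $0\leq t-s\leq h$, the derivatives of $G-G_0$ up to order three are bounded by $\kappa$ on $\bar D\times[-R,R]$. On this set we then have
\begin{equation}\label{eq:G}
\tfrac12\leq G'\leq2,\qquad |G''|\leq3\kappa R,\qquad G'''\geq\kappa,\qquad |\nabla_xG'|,\ |\nabla_xG''|\leq\kappa.
\end{equation}
Let $u_1$, $u_2$ be pathwise solutions bounded by $R$. Define $E_i$, $\cE$, $\cM$ with $y_i=\nabla u_i$, and put
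\[
w:=u_1-u_2,\qquad g:=G(u_1)-G(u_2),\qquad a_i:=G'(u_i),\qquad b_i:=G''(u_i).
\]
By \eqref{eq:G}, $g$ has the sign of $w$, and
\[
\tfrac12|w|\leq|g|\leq2|w|,\qquad |a_1-a_2|\leq3\kappa R|w|,\qquad g(b_1-b_2)\geq\tfrac\kappa2w^2.
\]
Apply \eqref{eq:chain} with $S(x,r_1,r_2)=\frac12\bigl(G_0(\phi_s(x,r_1))-G_0(\phi_s(x,r_2))\bigr)^2$. We obtain
\begin{equation}\label{eq:two}
\tfrac12\norm{g(t)}^2+\int_s^t\!\!\int_D(I_1+I_2+I_3)=\tfrac12\norm{g(s)}^2,
\end{equation}
where
\begin{align*}
I_1&:=(a_1\eta_1-a_2\eta_2)\cdot(a_1\nabla u_1-a_2\nabla u_2)+g(b_1E_1-b_2E_2),\\
I_2&:=(a_1\eta_1-a_2\eta_2)\cdot\bigl(\nabla_xG(u_1)-\nabla_xG(u_2)\bigr)
+g\bigl(\eta_1\cdot\nabla_xG'(u_1)-\eta_2\cdot\nabla_xG'(u_2)\bigr),\\
I_3&:=g(a_1\xi_1-a_2\xi_2).
\end{align*}

Expanding the first product, we find
\[
I_1=a_1a_2\cM+c_1E_1-c_2E_2,\qquad c_i:=(a_1-a_2)a_i+gb_i.
\]
Here $|c_i|\leq12\kappa R|w|$, and $c_1-c_2=(a_1-a_2)^2+g(b_1-b_2)\geq\frac\kappa2w^2$. Since
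\[
c_1E_1-c_2E_2=\tfrac12(c_1-c_2)(E_1+E_2)+\tfrac12(c_1+c_2)(E_1-E_2),
\]
condition (A2) yields
\[
I_1\geq\tfrac14\cM+\tfrac\kappa4w^2(E_1+E_2)-12\kappa KR|w|\sqrt{\cM\cE}.
\]
If the driver does not depend on $x$, then $I_2=0$. Otherwise we write $\eta_1=(\eta_1-\eta_2)+\eta_2$ and use \eqref{eq:G}, (A3) and (A1):
\[
|I_2|\leq4\kappa|w|\,|\eta_1-\eta_2|+4\kappa w^2|\eta_2|
\leq4\kappa K|w|\sqrt{\cM\cE}+\tfrac\kappa8w^2E_2+Cw^2.
\]
By the choice of $\kappa$ we have $16\kappa KR=\sqrt\kappa/4$. In both cases, therefore,
\[
I_1+I_2\geq\tfrac14\cM+\tfrac\kappa8w^2\cE-\tfrac14\sqrt{\kappa w^2\cE}\,\sqrt{\cM}-Cw^2\geq-Cw^2.
\]
Finally, since $\beta$ is monotone and bounded on $[-R,R]$,
\[
I_3=ga_1(\xi_1-\xi_2)+g(a_1-a_2)\xi_2\geq-Cw^2.
\]
Gronwall's lemma applied to \eqref{eq:two} gives $\norm{w(t)}\leq4e^{C(t-s)}\norm{w(s)}$ for $t-s\leq h$. Iterating at most $\lceil T/h\rceil$ times proves (a).

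\subsection{A priori estimates and compactness}
In this subsection and the next only (A1) is used. We shall need the Gagliardo--Nirenberg inequality in the form
\begin{equation}\label{eq:GN}
\iint|y|^m\leq C\Bigl(\sup_t\norm{y(t)}^2\Bigr)^{p/d}\iint\bigl(|\nabla y|^p+|y|^p\bigr),\qquad m:=p(1+2/d).
\end{equation}
The term $|y|^p$ can be omitted if $y$ vanishes on $\partial D$.

\begin{lemma}\label{lm:est}
Let $u$ be a pathwise solution on $[s,t]\subset[0,T]$, with $|u|\leq R$ a.e. in $Q:=(s,t)\times D$. Set $N:=N(\phi,R)$.
\begin{itemize}
\item[\emph{(a)}] $\iint_Q|\nabla u|^p$ is bounded in terms of $N$, $R$, $\norm{v}_{L^\infty(Q)}$, $\beta$, $K$, $p$, $D$ and $T$.
\item[\emph{(b)}] If $k\geq\norm{v(s)}_\infty$ and $k\geq\sup_{\tau,x}|\psi_\tau(x,0)|$, then
\[
\norm{v}_{L^\infty(Q)}\leq k+C\,\bigl|\{|v|>k\}\cap Q\bigr|^{1/(d+2)},
\]
where $C$ depends only on $N$, $K$, $p$, $D$ and $T$. If $\phi$ is independent of $x$, one can take $C=0$.
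\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda:=2N^3$, and let $S\in C^2(\R)$ satisfy $S'(0)=0$ and $S''\geq\Lambda|S'|$. For $\Sigma=S\circ\psi$ we have $\Sigma''(u)\geq S''(v)/(2N^2)$ and $|\nabla_x\Sigma'(u)|\leq CS''(v)$. Hence, by (A1),
\begin{equation}\label{eq:coer}
\eta\cdot\nabla[\Sigma'(u)]\geq S''(v)\bigl(c|\nabla v|^p-C\bigr).
\end{equation}
Part (a) follows from \eqref{eq:chain} with $S(r)=\cosh\Lambda r$.

For (b), let $S_n$ vanish on $(-\infty,k]$, with $S_n''(r)=\Lambda^2e^{\Lambda(r-k)}\min\{1,n(r-k)\}$ for $r>k$. Then $S_n''\geq\Lambda S_n'\geq0$. Where $v>k$ we have $u>0$, and so $\xi\geq0$. We use \eqref{eq:chain} and \eqref{eq:coer} with $S_n$, and let $n\to\infty$. With $y:=(v-k)_+$ we get, for $\tau\in[s,t]$,
\[
\int_D\bigl(e^{\Lambda y}-1-\Lambda y\bigr)(\tau)+c\int_s^\tau\!\!\int_D|\nabla y|^p\leq C\int_s^\tau\!\!\int_De^{\Lambda y}1_{\{y>0\}}.
\]
If $\phi$ is independent of $x$, the left-hand side of \eqref{eq:coer} is nonnegative, and we obtain $y=0$ instead. In general, the integrand on the right is at most $C(e^{\Lambda y}-1-\Lambda y+1_{\{y>0\}})$. Let $A(k):=|\{v>k\}\cap Q|$. Gronwall's lemma gives
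\[
\sup_\tau\norm{y(\tau)}^2+\iint_Q\bigl(|\nabla y|^p+y^p\bigr)\leq CA(k).
\]
By \eqref{eq:GN}, $(k''-k')^mA(k'')\leq CA(k')^{1+p/d}$ whenever $k''>k'\geq k$. Stampacchia's iteration lemma \cite[Chapter~II, Lemma~B.1]{KS} now gives $v\leq k+CA(k)^{p/(dm)}$, and $p/(dm)=1/(d+2)$. The lower bound is symmetric.
\end{proof}

The next result passes to the limit in a term of natural growth, in the spirit of \cite{BMP}.

\begin{prop}\label{prop:comp}
Let $\phi^n$ be drivers converging uniformly in time to a continuous driver $\phi$. Let $u_n$ be corresponding pathwise solutions on $[s,t]$, all bounded by $R$, such that $u_n(s)$ converges in $H$. Then a subsequence converges in $H$, uniformly in time, to a pathwise solution with driver $\phi$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:est}(a) and \eqref{eq:Ff}, $(v_n)$ is bounded in $L^p(s,t;V)$, and $(\partial_tv_n)$ is bounded in $L^1(s,t;H^{-q}(D))$ for $q$ large. By \cite[Corollary~4]{Sim}, $(v_n)$ is relatively compact in $L^p$. Along a subsequence, $u_n\to u$ a.e. and weakly in $L^p(s,t;V)$, $\eta_n\to\eta$ weakly in $L^{p'}$, and $\xi_n\to\xi$ weakly$^*$ in $L^\infty$. In particular $\xi\in\beta(u)$ a.e.

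Let $\eps\in(0,1/2)$, to be chosen in terms of $K$, $p$ and $R$. It suffices to argue on consecutive short intervals. Replacing $\phi^n_\tau$ by $\phi^n_\tau\circ\psi_s$, we may thus assume that, for large $n$, $\psi^n_\tau$ is $\eps$-close to the identity in $C^2(\bar D\times[-R,R])$ for all $\tau\in[s,t]$. Put
\[
a_n:=(\psi^n)'(u_n),\qquad e_n:=\nabla_x\psi^n(u_n),\qquad E_n:=\eta_n\cdot\nabla u_n,
\]
and let $\cM_{nl}$ and $\cE_{nl}$ refer to the pair $u_n$, $u_l$. Then
\[
(F_n-F_l)\cdot\nabla(v_n-v_l)=a_na_l\cM_{nl}+(a_n-a_l)(a_nE_n-a_lE_l)+(F_n-F_l)\cdot(e_n-e_l),
\]
and $|f_n|\leq C\eps(1+E_n)+C_R$. Lemma~\ref{lm:chain} with $S=\frac12(r_1-r_2)^2$ gives
\[
\sup_{[s,t]}\norm{v_n-v_l}^2+\iint\cM_{nl}\leq C_0\norm{v_n(s)-v_l(s)}^2+C_R\iint|v_n-v_l|+C_0\iint\rho_{nl}\cE_{nl},
\]
where $C_0$ depends only on $K$ and $p$, and
\[
\rho_{nl}:=|a_n-a_l|+|e_n-e_l|+\eps|v_n-v_l|\leq(2R+6)\eps.
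\]
Choose $\eps$ so that $C_0\rho_{nl}\leq1/2$. We have
\[
\cE_{nl}=\cM_{nl}+1+\eta_n\cdot\nabla u_l+\eta_l\cdot\nabla u_n,
\]
and the contribution of $\cM_{nl}$ is absorbed by the left-hand side. As $l\to\infty$, $\rho_{nl}$ converges boundedly a.e. to some $\rho_n$, and $\rho_n\to0$ boundedly a.e. as $n\to\infty$. Pairing strong with weak convergence twice, we get
\[
\lim_n\lim_l\iint\rho_{nl}\bigl(1+\eta_n\cdot\nabla u_l+\eta_l\cdot\nabla u_n\bigr)
=\lim_n\iint\rho_n\bigl(1+\eta_n\cdot\nabla u+\eta\cdot\nabla u_n\bigr)=0.
\]
Hence $(v_n)$ is a Cauchy sequence in $C([s,t];H)$, and $\lim_n\limsup_l\iint\cM_{nl}=0$.

Let $h\in L^\infty$, and let $\ell$ be a limit point of $\iint hE_n$. Along a subsequence converging to $\ell$,
\[
0=\lim_n\lim_l\iint h\cM_{nl}=2\ell-2\iint h\,\eta\cdot\nabla u.
\]
Thus $E_n\to\eta\cdot\nabla u$ weakly in $L^1$. It follows that $(\eta-\eta_0)\cdot(\nabla u-y_0)\geq0$ a.e. for each $(y_0,\eta_0)$ in a countable dense subset of $\gamma$. By maximality, $\eta\in\gamma(\nabla u)$ a.e. We can now pass to the limit in \eqref{eq:def}. For the term $(\psi^n)''(u_n)E_n\zeta$ we use the uniform integrability of $(E_n)$ and Egorov's theorem.
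\end{proof}

\subsection{Existence for step drivers}\label{ssec:step}
Consider first the equation without noise, with $|u_0|\leq M$. Replace $\beta$ by a bounded maximal monotone graph that agrees with it on $[-M-1,M+1]$. The classical theory of bounded coercive monotone operators (see, e.g., \cite[Chapter~4]{Bar}) provides a unique weak solution in $C([0,T];H)\cap L^p(0,T;V)$. Testing with positive parts shows that $|u|\leq M$, so that the truncation is immaterial, and that ordered data give ordered solutions.

Let now $\phi$ be a step driver with jump times $t_i$. We solve the equation without noise between consecutive jumps, and we apply $\phi_{t_i}\circ\psi_{t_{i-1}}$ at time $t_i$. Then $v$ is continuous in $H$, and by Lemma~\ref{lm:chain} we obtain a pathwise solution on the whole interval. This construction preserves order.

Given $k\geq\sup_{t,x}|\psi_t(x,0)|$, let $R$ be an upper bound for $|\phi_t(x,r)|$ on $\{|r|\leq k+1\}$. Let $C$ be the constant of Lemma~\ref{lm:est}(b) for $N(\phi,R)$, and choose $\tau>0$ with $C(\tau|D|)^{1/(d+2)}\leq1$. We claim that
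\begin{equation}\label{eq:loc}
|v(s)|\leq k\quad\Longrightarrow\quad|v|\leq k+1\ \text{ on }[s,(s+\tau)\wedge T].
\end{equation}
Indeed, suppose that $|v|\leq k+1$ up to a time $t'$, which is either $s$ or a jump time. Then $|u|\leq R$ up to $t'$, and hence until the next jump, by the maximum principle. Lemma~\ref{lm:est}(b) now extends the bound on $v$ to the next jump or to $s+\tau$, whichever comes first. The claim follows by induction.

\subsection{Well-posedness in the general case}\label{ssec:gen}
Let $\phi$ be continuous, and set $\phi^n_t:=\phi_{\lfloor nt\rfloor/n}$. Given $u(s)\in L^\infty(D)$, solve the equation with driver $\phi^n$ and $v_n(s)=\psi_s(u(s))$. The time $\tau$ in \eqref{eq:loc} can be chosen independently of $n$ and $s$. Proposition~\ref{prop:comp} thus gives a pathwise solution with driver $\phi$ that satisfies \eqref{eq:loc}, and by part (a) it is the only one. Since $\tau$ depends on the datum only through an upper bound for its $L^\infty$ norm, the solution can be continued unless this norm blows up. Lemma~\ref{lm:est}(b) excludes blow-up in the two cases stated. Order is preserved on short intervals, by passage to the limit, and hence as long as both solutions exist. This proves (b).

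For (c), choose $k$ larger than $\norm{v}_\infty+1$, all $\norm{v_n(0)}_\infty$, and all $\sup_{t,x}|\psi^n_t(x,0)|$. Let $\tau$ be the time in \eqref{eq:loc} for the level $k+1$, which can be taken independent of $n$. Suppose that, for large $n$, $v_n$ exists and $|v_n|\leq k+1$ on $[0,i\tau]$. This is true for $i=0$. Then $v_n$ exists and $|v_n|\leq k+2$ on $J:=[0,(i+1)\tau\wedge T]$. By Proposition~\ref{prop:comp} and uniqueness, $v_n\to v$ in $C(J;H)$. Hence the measure of $\{|v_n|>k\}$ in $J\times D$ tends to zero, and Lemma~\ref{lm:est}(b) gives $|v_n|\leq k+1$ on $J$ for large $n$. We reach $T$ after finitely many steps. \qed

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

\subsection{The driver}
\begin{lemma}\label{lm:driver}
Under \emph{(B)} there is a random continuous map $\R\ni t\mapsto\phi_t\in\cG$, smooth in $(x,r)$, such that $\phi_t\circ\psi_s$ is the flow of $dX=\sigma(x,X)\cdot dW$ from time $s$ to time $t$. Moreover, $\phi_{t+h}(\omega)=\phi_t(\theta_h\omega)\circ\phi_h(\omega)$ for all $t$, $h$ and $\omega$.
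\end{lemma}
\begin{proof}
Multiply $\sigma$ by a smooth cutoff $\chi(r/R)$, with $\chi=1$ on $[-1,1]$, and regard $x$ as a state variable. By \cite[Theorem~4.6.5]{Kun} we obtain flows $\phi^R$ of smooth diffeomorphisms. The last two bounds in (B) hold uniformly in $R\geq1$. Write $\langle r\rangle:=(1+r^2)^{1/2}$. It\^o's formula and the Burkholder and Gronwall inequalities give, for $q\geq2$,
\[
\E\sup_{0\leq t\leq T}\Bigl(\frac{\langle\phi^R_t\rangle}{\langle r\rangle}+\frac{\langle r\rangle}{\langle\phi^R_t\rangle}+\frac{|\nabla_x\phi^R_t|}{\langle r\rangle}\Bigr)^q\leq C,
\]
uniformly in $x$, $r$ and $R$. The embedding $W^{1,q}(D)\subset C(\bar D)$, $q>d$, then yields
\[
\E\sup_{t,x}\bigl|\log\langle\phi^R_t(x,r)\rangle-\log\langle r\rangle\bigr|\leq C,
\]
uniformly in $r$ and $R$. The flows are increasing in $r$, and $\phi^{R'}$ agrees with $\phi^R$ for $R'\geq R$ until the exit from $[-R,R]$. Hence, almost surely, they stabilize on compact sets to a smooth limit $\phi$ with $\phi'>0$. The same estimate and monotonicity show that $\phi_t(x,r)\to\pm\infty$ as $r\to\pm\infty$, uniformly in $t\leq T$ and $x$. On $\partial D$ we have $\phi_t(x,0)=0$ by uniqueness. So $\phi_t\in\cG$.

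For $t<0$ let $\phi_t$ be the inverse of the flow from $t$ to $0$. By uniqueness, for each $h$ the cocycle identity holds almost surely for all $t$. A cocycle of this kind that is continuous in time and takes values in a second countable Hausdorff group has an indistinguishable version for which the identity holds everywhere (see \cite{AS} and \cite[\S1.3]{Arn}).
\end{proof}

We also recall from \cite[\S4.4]{Kun} that, for $t\geq0$, the inverse flow is a smooth semimartingale field with
\begin{equation}\label{eq:inv}
d\psi=-\psi'\sigma\cdot dW+\bigl(\tfrac12|\sigma|^2\psi''+\sigma\cdot\sigma'\,\psi'\bigr)\,dt.
\end{equation}

\subsection{Strong solutions are pathwise solutions}
Let $u$ be a strong solution. By (A1), almost surely $u\in L^p(0,T;V)$ and $\eta\in L^{p'}$. A superscript $\eps$ will denote mollification in $x$. For $x$ in a compact subset of $D$ and $\eps$ small,
\begin{equation}\label{eq:moll}
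du^\eps=(\div\eta^\eps-\xi^\eps)\,dt+\sigma(u)^\eps\cdot dW.
\end{equation}

\begin{lemma}\label{lm:ito}
Let $S(r)=r^2$, or $S(r)=(\pm r-k)_+^2$ with $k\geq0$. Then
\[
d\!\int_DS(u)+\int_D\bigl(S''(u)\eta\cdot\nabla u+S'(u)\xi\bigr)\,dt
=\frac12\int_DS''(u)|\sigma(u)|^2\,dt+\Bigl(\int_DS'(u)\sigma(u)\Bigr)\cdot dW.
\]
\end{lemma}
\begin{proof}
Let first $S\in C^2(\R)$, with $S'(0)=0$ and $S'$, $S''$ bounded. Apply It\^o's formula to $S(u^\eps)$, integrate against $\zeta\in C^\infty_c(D)$, and let $\eps\to0$. The mollifications of $\nabla u$, $\eta$, $\xi$, $u$ and $\sigma(u)$ converge in $L^p$, $L^{p'}$, $L^1$, $L^2$ and $L^2$, respectively. We thus get the formula with weight $\zeta$ and with the additional term $\iint S'(u)\eta\cdot\nabla\zeta$. Now let $\zeta\uparrow1$, with $\nabla\zeta$ supported in a shrinking neighbourhood of $\partial D$ and $|\nabla\zeta|\leq C/\dist(\cdot,\partial D)$. The additional term tends to zero, because $u/\dist(\cdot,\partial D)\in L^p$ by Hardy's inequality.

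For the functions in the statement, approximate $S''$ from below by continuous functions with compact support. All terms converge, since $\eta\cdot\nabla u$ and $\xi u$ are integrable and $u\in C([0,T];H)$.
\end{proof}

The next lemma is a stochastic De Giorgi iteration; compare \cite{HWW}.

\begin{lemma}\label{lm:bdd}
Let either $t_*\in(0,T)$, or $t_*=0$ and $|u_0|\leq M$ almost surely. For every $\eps>0$ there is $\lambda$ such that
\[
\P\bigl(\norm{u}_{L^\infty((t_*,T)\times D)}>2\lambda\bigr)\leq4\eps.
\]
The number $\lambda$ depends on $u$ only through an upper bound for $\E\int_0^T\norm{u}^2$, and through $M$ in the second case.
\end{lemma}
\begin{proof}
Let $\lambda\geq1$, and also $\lambda\geq M$ if $t_*=0$. Set
\[
k_n:=\lambda(2-2^{-n}),\quad t_n:=t_*(1-2^{-n}),\quad y_n:=(u-k_n)_+,\quad U_n(t):=\int_{t_n}^{t\vee t_n}\norm{y_n}^2.
\]
Let $\chi_n$ be $0$ before $t_n$, $1$ after $t_{n+1}$, and affine in between. If $t_*=0$, take $\chi_n=1$. On $\{y_{n+1}>0\}$ we have $y_n\geq2^{-n-1}\lambda$, and hence $1+u^2\leq C4^ny_n^2$. Lemma~\ref{lm:ito} and (A1) give
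\[
Z_n(t):=\chi_n(t)\norm{y_{n+1}(t)}^2+\frac2K\int_0^t\chi_n\int_D|\nabla y_{n+1}|^p\leq C_14^nU_n(t)+M_n(t),
\]
where $M_n$ is a continuous local martingale with $M_n(0)=0$.

Let $a_n>0$ be deterministic, and stop when $U_n$ first exceeds $a_n$. The stopped process $C_14^na_n+M_n$ is a nonnegative local martingale that dominates the stopped process $Z_n$. With $\rho_n:=2C_18^na_n/\eps$, the maximal inequality gives
\[
\P\bigl(U_n(T)\leq a_n,\ \sup_tZ_n>\rho_n\bigr)\leq\eps2^{-n-1}.
\]
Suppose that $U_n(T)\leq a_n$ and $\sup_tZ_n\leq\rho_n$. On $(t_{n+1},T)\times D$ we then have $\iint y_{n+1}^m\leq C\rho_n^{1+p/d}$, by \eqref{eq:GN}, and $|\{y_{n+1}>0\}|\leq4^{n+1}a_n/\lambda^2$. The assumption $p>2d/(d+2)$ means that $m>2$, so H\"older's inequality gives
\[
U_{n+1}(T)\leq C_\eps b^n\lambda^{-2(1-2/m)}a_n^{1+\delta},\qquad\delta:=2/(d+2),
\]
for some $b=b(p,d)>1$.

Choose $a_0\geq\eps^{-1}\bigl(1+\E\int_0^T\norm{u}^2\bigr)$ and $a_n:=a_0b^{-n/\delta}$. For $\lambda$ large, the last bound is at most $a_{n+1}$ for every $n$. Since $\P(U_0(T)>a_0)\leq\eps$, with probability at least $1-2\eps$ we have $U_n(T)\leq a_n$ for all $n$. In that case $u\leq2\lambda$ on $(t_*,T)\times D$. The same argument applies to $-u$.
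\end{proof}

\begin{prop}\label{prop:id}
With $t_*$ as in Lemma~\ref{lm:bdd}, $u$ is almost surely a pathwise solution on $[t_*,T]$ with driver $\phi$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:bdd}, $u$ is almost surely bounded on $[t_*,T]\times D$. Put $R_\eps:=\sigma(u)^\eps-\sigma(u^\eps)$. The It\^o--Wentzell formula \cite[Theorem~3.3.1]{Kun}, together with \eqref{eq:inv} and \eqref{eq:moll}, gives
\begin{align*}
d\psi(u^\eps)&=\psi'(u^\eps)(\div\eta^\eps-\xi^\eps)\,dt+\psi'(u^\eps)R_\eps\cdot dW\\
&\quad+\bigl(\tfrac12\psi''(u^\eps)|R_\eps|^2-\psi'(u^\eps)\sigma'(u^\eps)\cdot R_\eps\bigr)\,dt.
\end{align*}
Integrate against $\zeta\in C_c^\infty(D)$. Almost surely, the coefficients evaluated at $u^\eps$ are bounded uniformly in $\eps$, and $R_\eps\to0$ in $L^2((t_*,T)\times\operatorname{supp}\zeta;\ell^2)$. The terms containing $R_\eps$ therefore tend to zero in probability, uniformly in time. After an integration by parts, the remaining terms converge to those of \eqref{eq:def}. A countable dense family of test functions completes the proof.
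\end{proof}

\subsection{The flow and the attractor}
Let $\Omega'$ be the set of $\omega$ such that, for every initial time and every bounded datum, the pathwise solution with driver $\phi(\omega)$ does not blow up. For $\omega\in\Omega'$ let $\Phi_{s,t}(\omega)$ be the solution map. The driver $t\mapsto\phi_{t+h}(\omega)$ is a right translate of $t\mapsto\phi_t(\theta_h\omega)$, so the two have the same solutions. Hence $\Omega'$ is shift-invariant, and the identities in (a) follow from uniqueness.

By Proposition~\ref{prop:id} and stationarity, almost surely the solutions that start from the constants $\pm n$, $n\in\mathbb N$, at rational times are all global. Fix such an $\omega$, and let $M,T>0$. By \S\ref{ssec:gen} there are $\tau>0$ and $n$ such that every solution that starts at a time $s\in[-T,T]$, from a datum bounded by $M$, is bounded by $n$ on $[s,s+\tau]$. A finite set of rationals meets all these intervals. By comparison, all such solutions are global, and they are uniformly bounded up to time $T$. Thus $\P(\Omega')=1$. The same argument applies to every $\omega\in\Omega'$, so Theorem~\ref{thm:path} gives the rest of (a). Part (b) follows from Proposition~\ref{prop:id} and uniqueness.

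For (c), note that \eqref{eq:Ff} and (A1) imply
\[
F\cdot\nabla v\geq c|\nabla v|^p-C,\qquad|F|\leq C(1+|\nabla v|^{p-1}),\qquad|f|\leq C(1+|\nabla v|^p),
\]
with constants that depend on the driver and on a bound for $u$. We use DiBenedetto's theorem for bounded weak solutions with this structure and zero lateral data \cite[Theorem~1.2 of Chapters~III and~IV]{DiB}; for $p=2$ see \cite[Chapter~V]{LSU}. It states that $v$ is H\"older continuous on $[s+\delta,t]\times\bar D$ for each $\delta>0$, with bounds that depend only on $c$, $C$, $p$, $D$, $\delta$ and $\norm{v}_\infty$. If $v(s)\in C_0(D)$, then $v$ has a modulus of continuity on $[s,t]\times\bar D$ that depends in addition only on that of $v(s)$.

Consequently $\Phi_{s,t}$ takes values in $C_0(D)$ for $s<t$. If a sequence of data converges in $C_0(D)$, the corresponding solutions are equicontinuous and converge in $C([s,t];H)$, hence uniformly. By Theorem~\ref{thm:path}(c), $\omega\mapsto\Phi_{s,t}(\omega)u_0$ is measurable with values in $H$. It is therefore measurable with values in $C_0(D)$, whose Borel $\sigma$-algebra is the trace of that of $H$. This proves (c).

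Let now $p>2$, and let $u$ be a strong solution starting at time $s$. By Lemma~\ref{lm:ito} and the Poincar\'e and Jensen inequalities, $h(t):=\E\norm{u(t)}^2$ satisfies $h'\leq-ch^{p/2}+C$. Hence
\[
h(t)\leq C\bigl(1+(t-s)^{-2/(p-2)}\bigr),
\]
whatever the initial datum. Fix $s<s_1<s_2<t$. Lemma~\ref{lm:bdd}, applied on $[s_1,t]$, shows that the random variables
\[
X_n:=\sup_{[s_2,t]\times D}\max\{\Phi_{s,\cdot}(n),\,-\Phi_{s,\cdot}(-n),\,0\}
\]
are tight. They increase with $n$, so $\sup_nX_n<\infty$ almost surely. By comparison, this supremum bounds on $[s_2,t]$ all solutions that start at time $s$. The H\"older estimate then shows that $\Phi_{s,t}L^\infty(D)$ is relatively compact in $C_0(D)$.

Almost surely this holds for all rational $s<t$, and then, by (a) and (c), for all real $s<t$. This property is shift-invariant, so we may include it in the definition of $\Omega'$. The compact sets
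\[
\mathscr K_t(\omega):=\overline{\Phi_{-t,0}(\omega)L^\infty(D)},\qquad t>0,
\]
decrease with $t$. They therefore converge in the Hausdorff metric to their intersection $\mathscr A(\omega)$. The identity $\Phi_{0,h}(\omega)\mathscr K_t(\omega)=\mathscr K_{t+h}(\theta_h\omega)$ gives invariance. Finally, $\mathscr A=\bigcap_n\overline{\Phi_{-n,0}C_0(D)}$ is measurable because $C_0(D)$ is separable. \qed

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}
We show that $\int_D\log u$ increases at a rate that is unbounded as $u$ becomes small, so that solutions leave zero in finite time. Gassiat \cite{Gas} found a similar effect of infinite quadratic variation for reflected rough differential equations.

\subsection{Roughness of the path}
Fix $\vartheta\in(\mathsf H,1/2)$. For an interval $I$ set
\[
\operatorname{osc}_I(z):=|I|^{-2}\int_I\!\int_I|z(t)-z(t')|\,dt\,dt'.
\]
We claim that, almost surely, there is $\ell_0\in(0,1)$ such that
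\begin{equation}\label{eq:rough}
\operatorname{osc}_I(z)\geq|I|^\vartheta\qquad\text{for all }I\subset[0,1]\text{ with }|I|\leq\ell_0.
\end{equation}
Let $\alpha<\mathsf H<\alpha'$. For small $\eps$ one has $\P(\sup_{[0,1]}|z|\leq\eps)\leq\exp(-c\eps^{-1/\mathsf H})$ \cite{MR}. By self-similarity and the Borel--Cantelli lemma on dyadic intervals, almost surely every sufficiently short interval $I$ contains $t_1$, $t_2$ with $|z(t_1)-z(t_2)|\geq c|I|^{\alpha'}$. Since $z$ is $\alpha$-H\"older continuous, half of this difference persists on subintervals of length $c|I|^{\alpha'/\alpha}$ containing $t_1$ and $t_2$. Hence $\operatorname{osc}_I(z)\geq c|I|^{\alpha'+2(\alpha'/\alpha-1)}$. The exponent is less than $\vartheta$ if $\alpha$ and $\alpha'$ are close to $\mathsf H$, which proves the claim. From now on we fix a path that satisfies \eqref{eq:rough}.

\subsection{Escape from zero}
Let $z^n(t):=z(\lfloor nt\rfloor/n)$. Let $u=u^{n,\eps}$ be the solution constructed in \S\ref{ssec:step}, with driver $e^{\mu z^n}r$ and constant initial datum $\eps\in(0,1)$. By \eqref{eq:loc}, there is $T\in(0,1]$ such that these solutions are bounded on $[0,T]$, uniformly in $n$ and $\eps$. Each of them is bounded below by a positive constant, by comparison with constants between the jumps. Set
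\[
L:=\int_D\log v=\int_D\log u,\qquad J:=\int_D\mu\log v=\int_D\mu\log u-z^n,\qquad q:=\int_D\frac{|\partial_xu|^p}{u^2}.
\]
We use \eqref{eq:chain} with $S=\log r$ and with $S=\mu\log r$, modified outside the range of $v$. It shows that $L$ and $J$ are absolutely continuous and, by H\"older's inequality, that
\[
\dot L=q,\qquad|\dot J|\leq Cq+C\int_D\frac{|\partial_xu|^{p-1}}{u}\leq Cq+Cq^{1/p'}\Bigl(\int_Du^{p-2}\Bigr)^{1/p}.
\]

Let $a:=(2-p)/p\in(0,1)$ and $\tau:=e^{(2-p)L}$. For a.e. $t$ the function $u(t)$ is continuous, so it takes the value $e^{L}$ somewhere. Moreover, $\int_D|\partial_xu^{-a}|^p=a^pq$. Therefore
\[
\sup_D|u^{-a}-\tau^{-1/p}|\leq q^{1/p}.
\]
This has two consequences. First, $\int_Du^{p-2}\leq C(\tau^{-1}+q)$. Second,
\[
a(L-\log u)=\log(\tau^{1/p}u^{-a})\leq(\tau q)^{1/p}.
\]
Since $L-\log u$ has mean zero, its $L^1$ norm is at most $2a^{-1}(\tau q)^{1/p}$. We conclude that, for a.e. $t$,
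\begin{equation}\label{eq:zJ}
|z^n+J|\leq C(\tau q)^{1/p},\qquad|\dot J|\leq C\bigl(q+\tau^{-1/p}q^{1/p'}\bigr),
\end{equation}
where $C$ depends only on $p$ and $\mu$.

For $i\in\mathbb N$ define
\[
\tau_i:=e^{-(2-p)i},\qquad\ell_i:=\tau_i^{1/(1-\vartheta(2-p))},\qquad h_i:=\ell_i^\vartheta,
\]
so that $\ell_i=\tau_ih_i^{2-p}$. Suppose that $\ell_i\leq\ell_0$ and $\norm{z^n-z}_\infty\leq h_i/4$. Let $I\subset[0,T]$ be an interval of length $\ell_i$ on which $-i-1\leq L\leq-i$, and write $\int_Iq=\lambda h_i^2$. On $I$, $\tau$ is comparable to $\tau_i$. By \eqref{eq:rough}, \eqref{eq:zJ} and H\"older's inequality,
\begin{align*}
\frac{h_i}2\leq\operatorname{osc}_I(z^n)
&\leq C\Bigl[\Bigl(\frac{\tau_i}{\ell_i}\lambda h_i^2\Bigr)^{1/p}+\lambda h_i^2+\Bigl(\frac{\ell_i}{\tau_i}\Bigr)^{1/p}(\lambda h_i^2)^{1/p'}\Bigr]\\
&\leq Ch_i\bigl(\lambda^{1/p}+\lambda+\lambda^{1/p'}\bigr).
\end{align*}
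Hence $\lambda\geq c$, which means that $L$ increases by at least $ch_i^2$ on $I$. Since $L$ is nondecreasing, the time it spends in $[-i-1,-i]$ is at most
\[
\ell_i\bigl(1+c^{-1}h_i^{-2}\bigr)\leq C_2\,\ell_i^{1-2\vartheta}.
\]

These bounds are summable in $i$, because $p<2$ and $\vartheta<1/2$. Choose $i_0$ such that $\ell_{i_0}\leq\ell_0$ and $C_2\sum_{i\geq i_0}\ell_i^{1-2\vartheta}<T$. For each $\eps$, choose $n=n(\eps)\geq1/\eps$ such that $\norm{z^n-z}_\infty\leq h_i/4$ for all $i\leq\log(1/\eps)$. Since $L(0)=\log\eps$, the function $L$ cannot stay below $-i_0$ on the whole of $[0,T]$. Thus $L(T)\geq-i_0$, and Jensen's inequality gives
\[
\int_Du^{n(\eps),\eps}(T)\geq e^{-i_0}.
\]
By Proposition~\ref{prop:comp}, along a sequence $\eps\to0$ these functions converge to a pathwise solution with driver $\phi$. It satisfies $u(0)=0$ and $\int_Du(T)\geq e^{-i_0}$. \qed

\end{document}
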